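\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{linkcolor=black,citecolor=black,urlcolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tf}{\mathtt{f}}
\newcommand{\tp}{\mathtt{p}}

\begin{document}

\title[$4$-ended solutions with prescribed angle]{A short construction of $4$-ended solutions to the Allen-Cahn equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an even double well potential and let $\theta\in(0,\pi/2)$. Kowalczyk, Liu and Pacard proved that the equation $\Delta u-F'(u)=0$ has a $4$-ended solution in $\R^2$ whose ends have directions $\pm\theta$ and $\pi\pm\theta$. We give a short proof of this theorem. The solution is a limit of doubly periodic solutions, which are found by the intermediate value theorem, and its angle is read off from their energy. Besides linear elliptic theory, we use only Modica's gradient bound and the one dimensional symmetry of monotone solutions in the plane.
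\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Allen-Cahn equation
\begin{equation}
\Delta u-F'(u)=0 \qquad\mbox{in } \R^2 .
\label{AC}
\end{equation}
The potential $F$ is smooth, even and nonnegative, it vanishes exactly at $\pm1$, and
\[
F''(\pm1)>0,\qquad\qquad F'<0\quad\mbox{in }(0,1).
\]
These are the hypotheses of \cite{KLP}. In particular, nothing is required of $F''(0)$.

\medskip

Let $H$ be the odd solution of $H''=F'(H)$ with $H(\pm\infty)=\pm1$. It satisfies $H'=\sqrt{2F(H)}>0$ and reaches its limits exponentially fast. We write $(a,b)^\perp:=(-b,a)$. Each unit vector $\te$ and each $r\in\R$ give a {\em heteroclinic solution} $\tx\mapsto H(\tx\cdot\te^\perp-r)$ of (\ref{AC}), which vanishes on the oriented line $r\,\te^\perp+\R\,\te$.

\medskip

A {\em $4$-ended solution} is made, far from the origin, of four heteroclinic solutions placed along four half lines. The main result of M. Kowalczyk, Y. Liu and F. Pacard \cite{KLP} is that, whatever $\theta\in(0,\pi/2)$, these half lines can have the directions $\pm\theta$ and $\pi\pm\theta$. Our aim is to prove this directly, for one value of $\theta$ at a time.

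\section{$4$-ended solutions with prescribed angle}

We start with the definition used in \cite{dKP,KLP}. Consider oriented lines $\lambda_j=r_j\,\te_j^\perp+\R\,\te_j$, where $\te_j=(\cos\theta_j,\sin\theta_j)$ and $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+2\pi$. Let $\lambda_j^+$ be the outgoing half of $\lambda_j$ outside a large disc. Take a smooth partition of unity $\mathbb I_0,\ldots,\mathbb I_4$, bounded in $\mathcal C^2(\R^2)$, such that $\mathbb I_0$ has compact support and, for $j\ge1$, $\mathbb I_j$ is supported where $\mathrm{dist}(\cdot,\lambda_j^+)<\mathrm{dist}(\cdot,\lambda_i^+)+2$ for all $i\ne j$. Put
\[
u_\lambda(\tx):=\sum_{j=1}^4(-1)^j\,\mathbb I_j(\tx)\,H(\tx\cdot\te_j^\perp-r_j),
\]
and let $Q:=\{x>0,\ y>0\}$.

\begin{definition}
A solution $u$ of (\ref{AC}) is {\em $4$-ended}, with ends $\lambda_1,\ldots,\lambda_4$, if $u-u_\lambda\in W^{2,2}(\R^2)$. It belongs to $\mathcal M_4^{even}$ if, in addition, it is even in $x$ and in $y$, with limit $+1$ along the $y$-axis and limit $-1$ along the $x$-axis. We then set $\mathcal P(u):=\theta-\pi/4$, where $\theta\in(0,\pi/2)$ is the direction of the end which goes to infinity in $Q$.
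\end{definition}

The saddle solution of \cite{DFP} has $\theta=\pi/4$, and the solutions of \cite{dKPW} have $\theta$ near $0$ or $\pi/2$. For the rest of the paper we fix an arbitrary $\theta\in(0,\pi/2)$ and write
\[
\te:=(\cos\theta,\sin\theta).
\]
The result of \cite{KLP} which we reprove is the following.

\begin{theorem}[Surjectivity of $\mathcal P$]
\label{th:main}
There exists $u\in\mathcal M_4^{even}$ with $\mathcal P(u)=\theta-\pi/4$. It satisfies $|u|<1$ and $\partial_xu<0<\partial_yu$ in $Q$ and, for some $r\in\R$ and $C,c>0$,
\begin{equation}
|u(\tx)-H(\tx\cdot\te^\perp-r)|\le C\,e^{-c|\tx|}\qquad\mbox{in }\overline Q.
\label{eq:main}
\end{equation}
Outside a compact set, its zero set consists of four curves which are asymptotic to half lines of directions $\theta$, $\pi-\theta$, $\pi+\theta$ and $2\pi-\theta$.
\end{theorem}

In \cite{KLP}, this solution is reached by deforming the saddle solution. That proof needs the moduli space theory of \cite{dKP}, the symmetry theorem of \cite{Gui2}, the nondegeneracy of all elements of $\mathcal M_4^{even}$ and the properness of $\mathcal P$. These structural results, which are pursued in \cite{KLP2}, are neither used nor reproved here.

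\medskip

The closest earlier work is the variational proof of C. Gui, Y. Liu and J. Wei \cite{GLW}, which we recall only in outline. They run a mountain pass argument among monotone functions on bounded domains, control the nodal sets of the resulting solutions, and pass to the limit. The idea of a mountain pass among monotone functions is theirs. Our simplification is to work on a rectangle with diagonal $R\,\te$, with Neumann conditions, among functions which are odd about the center. The nodal sets of the approximating solutions then need not be studied. We only use that these solutions vanish at the center and that their energy is known up to $o(R)$. The angle follows from the equality case of the Cauchy-Schwarz inequality in $\R^2$.

\medskip

Two classical facts about (\ref{AC}) are taken for granted. Neither involves solutions with ends.

\begin{theorem} \cite{Mod}
\label{th:Mod}
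Every bounded solution of (\ref{AC}) satisfies $\frac12|\nabla u|^2\le F(u)$.
\end{theorem}

\begin{theorem} \cite{GG}
\label{th:GG}
If a bounded solution of (\ref{AC}) has an everywhere positive derivative in some fixed direction, then it has the form $h(\tx\cdot\ta^\perp)$ for some unit vector $\ta$.
\end{theorem}

The paper is organized as follows. Section 3 contains a decay estimate and a formula which gives the direction of an interface in terms of two integrals over the axes. In section 4 we construct the doubly periodic solutions. In section 5 we let their periods tend to infinity and identify the angle of the limit. In section 6 we prove (\ref{eq:main}) and conclude.

\section{Two tools for monotone solutions}

All solutions below take values in $[-1,1]$. By elliptic estimates their derivatives are uniformly bounded, and every sequence of them has a subsequence which converges in $\mathcal C^2_{loc}(\R^2)$. For $R\in(0,\infty]$, let
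\[
Q_R:=(0,R\cos\theta)\times(0,R\sin\theta),
\]
so that $Q_\infty=Q$.

\begin{definition}
A Lipschitz function $u:\R^2\to[-1,1]$ is {\em $R$-monotone} if it is invariant under the reflection across each line containing a side of $Q_R$, and if $\partial_xu\le0\le\partial_yu$ in $Q_R$.
\end{definition}

For finite $R$, such a function is doubly periodic.

\subsection{A decay estimate}

Fix $\delta\in(0,1)$ and $\kappa>0$ such that $-F'(\sigma)\ge\kappa^2(1-\sigma)$ for $\sigma\in[1-\delta,1]$.

\begin{lemma}
\label{le:decay}
Let $u$ be an $R$-monotone solution, let $(x_0,y_0)$ and $(x,y)$ belong to $\overline{Q_R}$, and let $d>0$.
\begin{itemize}
\item[(i)] If $u(x_0,y_0)\ge1-\delta$, $x\le x_0-d$ and $y\ge y_0+d$, then $1-u(x,y)\le4e^{-\kappa d}$.
\item[(ii)] If $u(x_0,y_0)\le\delta-1$, $x\ge x_0+d$ and $y\le y_0-d$, then $1+u(x,y)\le4e^{-\kappa d}$.
\end{itemize}
\end{lemma}

\begin{proof}
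In case (i), the reflections send each point of the square $(x,y)+[-d,d]^2$ to a point $(x',y')\in\overline{Q_R}$ with $x'\le x_0$ and $y'\ge y_0$. On this square we therefore have $u\ge1-\delta$ and $\Delta(1-u)\ge\kappa^2(1-u)$. By the maximum principle,
\[
1-u(x+\xi,y+\zeta)\le\frac{\cosh\kappa\xi+\cosh\kappa\zeta}{\cosh\kappa d}\qquad\mbox{for }|\xi|,|\zeta|\le d,
\]
and we take $\xi=\zeta=0$. Case (ii) is symmetric.
\end{proof}

\subsection{The flux}

The stress tensor of a solution $u$ is
\[
T(u):=\left(\tfrac12|\nabla u|^2+F(u)\right)\mathrm{Id}-\nabla u\otimes\nabla u .
\]
By (\ref{AC}), it is divergence free. Its eigenvalues are $F(u)\pm\frac12|\nabla u|^2$, so Theorem~\ref{th:Mod} gives
\begin{equation}
0\le T(u)\le2F(u)\,\mathrm{Id}.
\label{eq:pos}
\end{equation}
When $u$ is $R$-monotone and $0<\rho\le R$, we define its {\em flux}
\[
\tf_\rho(u):=\left(\int_0^{\rho\sin\theta}\!\left(\tfrac12u_y^2+F(u)\right)(0,y)\,dy\ ,\ \int_0^{\rho\cos\theta}\!\left(\tfrac12u_x^2+F(u)\right)(x,0)\,dx\right).
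\]
For finite $\rho$, let $D_\rho$ be the diagonal of $Q_\rho$ which joins $(\rho\cos\theta,0)$ to $(0,\rho\sin\theta)$. Its unit normal is $\nu:=(\sin\theta,\cos\theta)$. The normal derivative of $u$ vanishes on the axes, so the divergence theorem in the triangle below $D_\rho$ yields the balancing formula
\begin{equation}
\tf_\rho(u)=\int_{D_\rho}T(u)\,\nu .
\label{eq:bal}
\end{equation}
We also set
\[
G(\sigma):=\int_0^\sigma\sqrt{2F},\qquad\qquad c_0:=2G(1)=\int_\R(H')^2 .
\]

The next lemma says that the flux is $c_0$ times the direction of the interface. This way of combining (\ref{eq:bal}) with Theorem~\ref{th:GG} comes from \cite{Gui1,Gui2} and from section 5 of \cite{KLP}.

\begin{lemma}
\label{le:flux}
Let $u_n$ be $R_n$-monotone solutions, let $\rho_n\le R_n$ be finite, and let $\tp_n\in D_{\rho_n}$ be a zero of $u_n$. Assume that both coordinates of $\tp_n$ tend to infinity and that $\tf_{\rho_n}(u_n)$ is bounded. Then there is a unit vector $\ta\in\overline Q$ such that, along a subsequence,
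\[
u_n(\tp_n+\tx)\to H(\tx\cdot\ta^\perp)\quad\mbox{in }\mathcal C^2_{loc}(\R^2)\qquad\mbox{and}\qquad\tf_{\rho_n}(u_n)\to c_0\,\ta .
\]
\end{lemma}

\begin{proof}
Since $\tp_n\in D_{\rho_n}$, its distance to each side of $Q_{\rho_n}$ tends to infinity. A subsequence of $u_n(\tp_n+\cdot)$ thus converges to a solution $v$ with $v(0)=0$ and $v_x\le0\le v_y$ in $\R^2$. If $v\equiv0$, then $T(v)=F(0)\,\mathrm{Id}$, and (\ref{eq:pos}), (\ref{eq:bal}) and Fatou's lemma give $\tf_{\rho_n}(u_n)\cdot\nu\to\infty$, which is excluded. So $v$ is not constant. Hence $v_y-v_x$, a nonnegative solution of the linearized equation, is not identically zero, and it is positive by the strong maximum principle.

By Theorem~\ref{th:GG}, $v=h(\tx\cdot\ta^\perp)$, where we orient $\ta$ so that $h'>0$. The signs of $v_x$ and $v_y$ show that $\ta\in\overline Q$. The limits of $h$ at $\pm\infty$ are distinct critical points of $F$, so they lie in $\{-1,0,1\}$. They give the same value to $F$, because $\frac12(h')^2-F(h)$ is constant. They are therefore $\pm1$, and $h=H$.

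Parameterize $D_{\rho_n}$ by $\tp_n+\sigma\nu^\perp$ and put $b:=\ta\cdot\nu>0$. We have $v(\sigma\nu^\perp)=H(b\sigma)$, and the integrand in (\ref{eq:bal}) converges pointwise to $b\,H'(b\sigma)^2\,\ta$, whose integral over $\R$ is $c_0\,\ta$. Choose $\sigma_0$ with $H(b\sigma_0)>1-\delta$. For large $n$, Lemma~\ref{le:decay} applies with $(x_0,y_0)=\tp_n\pm\sigma_0\nu^\perp$. Together with (\ref{eq:pos}), it bounds the integrand by $Ce^{-c|\sigma|}$, with $C,c>0$ independent of $n$. We conclude by dominated convergence.
\end{proof}

\section{Doubly periodic solutions}

In this section $16<R<\infty$. We write $L:=R\cos\theta$ and $M:=R\sin\theta$ for the sides of $Q_R$, $\tp_R:=(L/2,M/2)$ for its center, and
\[
E(u):=\int_{Q_R}\left(\tfrac12|\nabla u|^2+F(u)\right).
\]

\begin{proposition}
\label{pr:per}
There is an $R$-monotone solution $u_R$ such that $u_R(\tp_R)=0$, and $E(u_R)/R\to c_0$ as $R\to\infty$.
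\end{proposition}

Let $X$ be the set of $R$-monotone functions such that $u(L-x,M-y)=-u(x,y)$. They all vanish at $\tp_R$. Put $\varepsilon:=R^{-1/4}<1/2$ and
\[
\ell(u):=u(\varepsilon L,0)+u(0,\varepsilon M).
\]
The proof rests on two lemmas. The first says that the condition $\ell=0$ costs the energy of an interface joining two opposite corners of $Q_R$. It uses the inequality $\frac12|\nabla u|^2+F(u)\ge|\nabla G(u)|$ of Modica and Mortola \cite{MM}.

\begin{lemma}
\label{le:low}
If $u\in X$, $\ell(u)=0$ and $E(u)\le c_0R$, then $E(u)\ge(c_0-o(1))R$ as $R\to\infty$, uniformly in $u$.
\end{lemma}

\begin{proof}
Let $m:=u(0,\varepsilon M)=-u(\varepsilon L,0)$. By monotonicity, $|u|\le m$ in $Q_{\varepsilon R}$. Hence
\[
c_0R\ge E(u)\ge F(m)\,R^{3/2}\sin\theta\cos\theta,
\]
and $m=1-o(1)$. Since $u$ is odd about $\tp_R$,
\[
E(u)\ge\int_{Q_R}\te^\perp\cdot\nabla G(u)=2\sin\theta\int_0^MG(u(0,y))\,dy-2\cos\theta\int_0^LG(u(x,0))\,dx .
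\]
Now $u(0,y)\ge m$ for $y\in[\varepsilon M,M]$ and $u(x,0)\le-m$ for $x\in[\varepsilon L,L]$. As $M\sin\theta+L\cos\theta=R$, we obtain
\[
E(u)\ge2R\left((1-\varepsilon)\,G(m)-\varepsilon\,G(1)\right)=(c_0-o(1))R .\qedhere
\]
\end{proof}

To lower the energy, we use the iteration familiar from the method of sub- and supersolutions \cite{Sat}. Fix $K>\max_{[-1,1]}|F''|$. For $u\in X$, let $\Phi u:=v$ be the unique solution of
\begin{equation}
(K-\Delta)\,v=Ku-F'(u)
\label{eq:Phi}
\end{equation}
on the torus $\R^2/(2L\mathbb Z\times2M\mathbb Z)$. The right hand side is Lipschitz, so $v\in\mathcal C^2$.

\begin{lemma}
\label{le:Phi}
The map $\Phi$ sends $X$ into $X$, is continuous for the uniform norm, and satisfies
\begin{equation}
E(u)-E(\Phi u)\ge\frac K2\,\|u-\Phi u\|^2_{L^2(Q_R)} .
\label{eq:desc}
\end{equation}
\end{lemma}

\begin{proof}
The function $\sigma\mapsto K\sigma-F'(\sigma)$ is odd and increases from $-K$ to $K$ on $[-1,1]$. By uniqueness, $v=\Phi u$ has the symmetries of $u$. The maximum principle gives $|v|\le1$ and $\|\Phi u-\Phi\tilde u\|_\infty\le2\|u-\tilde u\|_\infty$. On the cylinder $\{0<x<L\}$ we have, weakly,
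\[
(K-\Delta)\,v_x=(K-F''(u))\,u_x\le0,
\]
and $v_x=0$ on the boundary. So $v_x\le0$ there. Likewise $v_y\ge0$ for $0<y<M$, and thus $v\in X$.

Finally, Taylor's formula gives
\[
E(u)-E(v)\ge\int_{Q_R}\left(\nabla v\cdot\nabla(u-v)+F'(u)(u-v)-\tfrac K2(u-v)^2\right).
\]
The normal derivative of $v$ vanishes on $\partial Q_R$, so by (\ref{eq:Phi}) the first two terms contribute $K\int_{Q_R}(u-v)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:per}]
We rotate a heteroclinic solution about $\tp_R$. For $\alpha\in[0,\pi/2]$, let $w_\alpha\in X$ be given in $Q_R$ by
\[
w_\alpha(\tx):=H\big((\tx-\tp_R)\cdot(-\sin\alpha,\cos\alpha)\big).
\]
Its energy density is $(H')^2$ and every chord of $Q_R$ has length at most $R$. Hence $E(w_\alpha)\le c_0R$.

Let $n\ge1$. The function $\Phi^nw_0\in X$ depends only on $y$, so it is nonpositive for $0\le y\le M/2$ and $\ell(\Phi^nw_0)\le0$. Similarly, $\Phi^nw_{\pi/2}$ depends only on $x$ and $\ell(\Phi^nw_{\pi/2})\ge0$. By the intermediate value theorem, $\ell(\Phi^nw_{\alpha_n})=0$ for some $\alpha_n$. Since $\Phi$ does not increase the energy, Lemma~\ref{le:low} shows that
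\begin{equation}
(c_0-o(1))R\le E(\Phi^kw_{\alpha_n})\le c_0R\qquad\mbox{for }0\le k\le n,
\label{eq:pinch}
\end{equation}
where $o(1)$ does not depend on $k$ or $n$. Summing (\ref{eq:desc}), we find $k<n$ such that $v_n:=\Phi^kw_{\alpha_n}$ satisfies
\[
\|v_n-\Phi v_n\|^2_{L^2(Q_R)}\le\frac{2c_0R}{Kn}.
\]

Now let $n\to\infty$ with $R$ fixed. The functions $\Phi v_n$ and their Laplacians are uniformly bounded, so a subsequence of $\Phi v_n$ converges in $\mathcal C^1$ to some $u_R\in X$. Along this subsequence, $v_n\to u_R$ in $L^2$. Passing to the limit in (\ref{eq:Phi}), we see that $u_R$ is a weak, hence smooth, solution of (\ref{AC}). Its energy obeys the bounds in (\ref{eq:pinch}).
\end{proof}

\section{The limit and its angle}

We now look at $u_R$ near the origin as $R\to\infty$. The point is to exclude the constants $\pm1$ as limits and to keep track of $\theta$. Inequalities between vectors are understood componentwise.

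\begin{proposition}
\label{pr:lim}
There is an $\infty$-monotone solution $u$ with $|u|<1$ and $\tf_\infty(u)\le c_0\,\te$.
\end{proposition}

\begin{proof}
Write $\tf_R(u_R)=(A,B)$ and $T=T(u_R)$. The entry $T_{12}=-\partial_xu_R\,\partial_yu_R$ vanishes on $\partial Q_R$ and $\mathrm{div}\,T=0$. Therefore $\int_0^MT_{11}\,dy$ does not depend on $x$ and equals $A$, while $\int_0^LT_{22}\,dx$ does not depend on $y$ and equals $B$. It follows that
\[
R\;\tf_R(u_R)\cdot\te=LA+MB=\int_{Q_R}\mathrm{tr}\,T=2\int_{Q_R}F(u_R).
\]
By Theorem~\ref{th:Mod}, the last quantity lies between $E(u_R)$ and $2E(u_R)$. Since $A,B\ge0$, Proposition~\ref{pr:per} shows that $\tf_R(u_R)$ is bounded and that
\[
\liminf_{R\to\infty}\ \tf_R(u_R)\cdot\te\ge c_0 .
\]
Apply Lemma~\ref{le:flux} at the centers $\tp_R\in D_R$. The unit vector $\ta$ which it provides satisfies $\ta\cdot\te\ge1$, so $\ta=\te$. Thus, along a sequence $R\to\infty$,
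\[
A\to c_0\cos\theta,\qquad B\to c_0\sin\theta .
\]
Since $u_R(\tp_R+\cdot)$ converges to a heteroclinic solution, we also have $u_R(0,M)=\max u_R\to1$ and $u_R(L,0)=\min u_R\to-1$.

Along a further subsequence, $u_R$ converges in $\mathcal C^2_{loc}$ to an $\infty$-monotone solution $u$, and $\tf_\infty(u)\le c_0\,\te$ by Fatou's lemma. The Modica-Mortola inequality on the two axes gives
\[
A\ge G(u_R(0,M))-G(u_R(0,0)),\qquad B\ge G(u_R(0,0))-G(u_R(L,0)).
\]
In the limit,
\[
c_0\left(\tfrac12-\cos\theta\right)\le G(u(0,0))\le c_0\left(\sin\theta-\tfrac12\right).
\]
As $G(\pm1)=\pm c_0/2$ and $0<\theta<\pi/2$, this forces $|u(0,0)|<1$. By the strong maximum principle, $|u|<1$ everywhere.
\end{proof}

From now on, $u$ is this solution. The upper bound on its flux is enough to determine its angle.

\begin{lemma}
\label{le:angle}
We have $u(0,y)\to1$ as $y\to\infty$, $u(x,0)\to-1$ as $x\to\infty$, and $u_x<0<u_y$ in $Q$. Moreover, when $\tp$ tends to infinity among the zeros of $u$ in $\overline Q$,
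\[
u(\tp+\tx)\to H(\tx\cdot\te^\perp)\qquad\mbox{in }\mathcal C^2_{loc}(\R^2).
\]
\end{lemma}

\begin{proof}
On each positive half axis, $u$ is monotone and $F(u)$ is integrable. Since $|u(0,0)|<1$, the two limits follow. In particular neither $u_x$ nor $u_y$ vanishes identically in $Q$, and the strong maximum principle makes their signs strict.

By Theorem~\ref{th:Mod}, the function $H^{-1}\circ u$ is $1$-Lipschitz. A zero $(x,y)\in\overline Q$ of $u$ therefore satisfies
\[
x\ge H^{-1}(u(0,y)),\qquad y\ge-H^{-1}(u(x,0)).
\]
So, if a sequence of zeros $\tp_n\in\overline Q$ tends to infinity, both of its coordinates do. Define $\rho_n$ by $\tp_n\in D_{\rho_n}$. Since $\tf_{\rho_n}(u)\le c_0\,\te$, Lemma~\ref{le:flux} applies and gives $0\le\ta\le\te$. Both are unit vectors, so $\ta=\te$. The limit does not depend on the subsequence, and the lemma follows.
\end{proof}

\section{The behavior along the ends}

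It remains to show that the nodal curve has an asymptote and that the convergence is exponential. Statements of this kind are proved in \cite{Gui1,dKP}. We give a direct argument. The derivative of $u$ along the end is almost orthogonal to $H'$, and this yields a differential inequality for its $L^2$ norm.

\medskip

The operator $-\partial_s^2+F''(H)$ on $L^2(\R)$ has essential spectrum $[F''(1),\infty)$, and the positive function $H'$ lies in its kernel. So $0$ is the bottom of its spectrum, and is simple and isolated. Hence there is $\mu>0$ such that, for all $\varphi\in W^{1,2}(\R)$,
\begin{equation}
\int_\R\left((\varphi')^2+F''(H)\,\varphi^2\right)\ge\mu\int_\R\varphi^2-\frac\mu{c_0}\left(\int_\R\varphi\,H'\right)^2 .
\label{eq:gap}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $U(t,s):=u(t\,\te+s\,\te^\perp)$. The quadrant $\overline Q$ corresponds to $t\ge0$ and $s\in I_t:=[-t\tan\theta,\,t\cot\theta]$. Below, $t$ is large, and the constants $C,c>0$ may change from line to line.

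\medskip

{\bf Step 1}. By Lemma~\ref{le:angle}, $U_s>0$ inside $I_t$, and $U(t,\cdot)$ has exactly one zero $\gamma(t)$ in $I_t$. It is an interior point, $\gamma$ is smooth, and
\begin{equation}
U(t+\tau,\gamma(t)+s)\to H(s)\qquad\mbox{as }t\to\infty,
\label{eq:loc}
\end{equation}
in $\mathcal C^2_{loc}$ with respect to $(\tau,s)$. In particular $\gamma'=-(U_t/U_s)(t,\gamma)\to0$, so $\gamma(t)=o(t)$. Choose $s_0$ with $H(s_0)>1-\delta$ and apply Lemma~\ref{le:decay} from the points with coordinates $(t,\gamma(t)\pm s_0)$. Using also Theorem~\ref{th:Mod} and $F(\sigma)\le C(1-|\sigma|)^2$ on $[-1,1]$, we get
\begin{equation}
|U-\mathrm{sign}(s-\gamma(t))|+|\nabla U|\le C\,e^{-c|s-\gamma(t)|}\qquad\mbox{for }s\in I_t .
\label{eq:tail}
\end{equation}
From (\ref{eq:loc}) and (\ref{eq:tail}) it follows that, as $t\to\infty$,
\begin{equation}
\|U-H(\cdot-\gamma)\|_{L^\infty(I_t)}+\|U_s-H'(\cdot-\gamma)\|_{L^2(I_t)}+\|U_t\|_{L^2(I_t)}\to0 .
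\label{eq:glob}
\end{equation}

\medskip

{\bf Step 2}. Fix $\beta>0$ with $2\beta<\min(\tan\theta,\cot\theta)$, and a smooth function $\chi$ which is supported in $[-2\beta,2\beta]$ and equal to $1$ on $[-\beta,\beta]$. Define
\[
\eta:=\chi(s/t),\qquad w:=\eta\,U_t,\qquad N(t):=\int_\R w^2\,ds,\qquad J(t):=\int_\R w\,U_s\,ds .
\]
By (\ref{eq:glob}), $N$ and $J$ tend to $0$. We claim that they do so exponentially.

The derivatives of $\eta$ are supported in $\{\beta t\le|s|\le2\beta t\}$. There, $F(U)$, $\nabla U$ and $\nabla U_t$ are $O(e^{-ct})$, by (\ref{eq:tail}) and interior estimates for the equation $\Delta U_t=F''(U)\,U_t$. Consequently
\begin{equation}
\|(\Delta w-F''(U)\,w)(t,\cdot)\|_{L^2(\R)}\le C\,e^{-ct}.
\label{eq:w}
\end{equation}
Equation (\ref{AC}) gives $\partial_t(U_tU_s)=\partial_s\left(F(U)+\frac12U_t^2-\frac12U_s^2\right)$, so that
\[
J'=\int_\R\left(\eta_t\,U_tU_s-\eta_s\left(F(U)+\tfrac12U_t^2-\tfrac12U_s^2\right)\right)ds=O(e^{-ct}).
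\]
Hence $J=O(e^{-ct})$ and, by (\ref{eq:glob}),
\[
\left|\int_\R w\,H'(s-\gamma)\,ds\right|\le C\,e^{-ct}+o(1)\,N^{1/2}.
\]
We apply (\ref{eq:gap}) to $w(t,\gamma+\cdot)$ and use (\ref{eq:glob}) to replace $F''(H(s-\gamma))$ by $F''(U)$. This yields
\[
\int_\R\left(w_s^2+F''(U)\,w^2\right)ds\ge\frac\mu2\,N-C\,e^{-ct}.
\]
With (\ref{eq:w}), we obtain, for $t$ larger than some $t_0$,
\[
N''\ge2\int_\R w\,w_{tt}\,ds=2\int_\R\left(w_s^2+F''(U)\,w^2\right)ds+O(e^{-ct})\ge\mu N-C\,e^{-ct}.
\]
We may assume that $c^2<\mu$. If $C'$ is large, $g:=N-C'e^{-ct}$ satisfies $g''\ge\mu g$ and $g(t_0)\le0$, and it tends to $0$ at infinity. It cannot have a positive maximum, so $N\le C'e^{-ct}$. This proves the claim.

\medskip

{\bf Step 3}. We now have $|U_t|\le Ce^{-ct}$ on $I_t$. For $|s|\le\beta t/2$ this follows from Step 2 and interior estimates, and elsewhere it follows from (\ref{eq:tail}). Since $U_s(t,\gamma)\to H'(0)>0$, we deduce that $\gamma'=O(e^{-ct})$, so $\gamma$ has a finite limit $r$. The zero set of $u$ in $\overline Q$ is thus asymptotic to the line $r\,\te^\perp+\R\,\te$, and the other quadrants are obtained by reflection.

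By (\ref{eq:loc}), $U(t,s)\to H(s-r)$ for each fixed $s$. The intervals $I_t$ increase with $t$, so we can integrate the bound on $U_t$ from $t$ to $\infty$ and get
\[
|U(t,s)-H(s-r)|\le C\,e^{-ct}\qquad\mbox{for }s\in I_t .
\]
This is (\ref{eq:main}), because $\tx\cdot\te\ge\min(\cos\theta,\sin\theta)\,|\tx|$ in $\overline Q$.

\medskip

{\bf Step 4}. Let $\lambda_1,\ldots,\lambda_4$ be the lines whose parameters $(\theta_j,r_j)$ are
\[
(-\theta,-r),\qquad(\theta,r),\qquad(\pi-\theta,-r),\qquad(\pi+\theta,r),
\]
and put $z_j:=u-(-1)^jH(\tx\cdot\te_j^\perp-r_j)$. By (\ref{eq:main}) and symmetry, $z_j=O(e^{-c|\tx|})$ in the closed quadrant containing $\te_j$. This remains true in a slightly wider sector, since near each half axis bounding the quadrant the two terms of $z_j$ are exponentially close to the same constant $\pm1$. Outside a compact set, this sector contains the unit neighborhood of the support of $\mathbb I_j$. As a difference of two solutions, $z_j$ solves an equation $\Delta z_j=V_j\,z_j$ with $V_j$ bounded in $\mathcal C^1$. So its first and second derivatives also decay exponentially on the support of $\mathbb I_j$. Therefore
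\[
u-u_\lambda=\mathbb I_0\,u+\sum_{j=1}^4\mathbb I_j\,z_j\in W^{2,2}(\R^2).
\]
Together with Lemma~\ref{le:angle}, this shows that $u\in\mathcal M_4^{even}$ and $\mathcal P(u)=\theta-\pi/4$.
\end{proof}

\end{document}
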